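\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\T}{\mathsf{T}}

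\title{The Ramsey degree of a finite Euclidean set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite Euclidean set is $\ell$-Ramsey if, for any number of colors, every coloring of a space of large enough dimension contains a congruent copy of the set with at most $\ell$ colors. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus introduced these sets in 1973 and showed that they lie on $\ell$ concentric spheres. They were recently classified for $\ell=1$. We classify them for every $\ell$, and we determine exactly which parts of a set can be made monochromatic simultaneously. The concentric-sphere bound turns out to be exact for all sets with algebraic distances. In contrast, $n\ge6$ generic points on a single circle are $\ell$-Ramsey if and only if $\ell\ge n-5$. The proof constructs Ramsey witnesses that preserve a quadratic function with values in $\R\otimes_\Q\R$ and can therefore be composed.
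\end{abstract}

\section{Introduction}

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS} called a finite Euclidean set \emph{Ramsey} if, for each $r$, all $r$-colorings of a space of sufficiently large dimension contain a monochromatic congruent copy of it. They proved that such a set lies on a sphere, so most sets are not Ramsey. For those sets the same paper considers how few colors can be guaranteed on a copy. K\v{r}\'i\v{z} \cite{Kriz} refined this problem by prescribing which points are to share a color.

\begin{definition}[Ramsey degree]
Let $X\subset\R^d$ be finite and non-empty. The set $X$ is \emph{$\ell$-Ramsey} if for every $r$ there is an $n$ such that every $r$-coloring of $\R^n$ admits an isometric embedding $\Phi\colon\R^d\to\R^n$ for which $\Phi(X)$ has at most $\ell$ colors. The least such $\ell$ is the \emph{Ramsey degree} $\rd(X)$. For a partition $\calP$ of $X$, the set is \emph{$\calP$-Ramsey} if one can instead require that $\Phi(C)$ be monochromatic for each block $C\in\calP$.
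\end{definition}

Write $\cs(X)$ for the least number of concentric spheres that cover $X$, radius zero being allowed. It is shown in \cite{EGMRSS} that
\begin{equation}\label{eq:concentric}
   \rd(X)\ge\cs(X).
\end{equation}
In the other direction, simplices have degree one by a theorem of Frankl and R\"odl \cite{FR}. K\v{r}\'i\v{z} \cite{Kriz} proved that $X$ is $\calP$-Ramsey when $\calP$ consists of the orbits of a solvable group of isometries of $X$. The case of degree one was resolved in 2026. P\'alv\"olgyi \cite{Pal} exhibited seven concyclic points that are not Ramsey, and OpenAI \cite{OAI} characterized the Ramsey sets by a tensor condition. A particular system of concentric monochromatic spheres in rational space has since been used by Sagdeev \cite[Appendix~A]{Sag}.

Here we determine the Ramsey degree of every finite set. Let $\B=\R\otimes_\Q\R$, and let $m\colon\B\to\R$ be the ring homomorphism with $m(s\otimes t)=st$. A \emph{lift} on a finite-dimensional Euclidean space $V$ is a function $Q\colon V\to\B$ of the form
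\[
   Q(x)=\sum_{j=1}^k u_j(x)\otimes u_j'(x),
   \qquad u_j,u_j'\colon V\to\R\ \text{affine},
\]
such that $m(Q(x))-\|x\|^2$ is an affine function of $x$.

\begin{theorem}\label{thm:main}
Let $\calP$ be a partition of a finite non-empty set $X\subset\R^d$. Then $X$ is $\calP$-Ramsey if and only if some lift on $\R^d$ is constant on each block of $\calP$. Moreover,
\[
   \rd(X)=\min\{|Q(X)|:Q\text{ is a lift on }\R^d\}.
\]
\end{theorem}

For a partition with one block this is the theorem of \cite{OAI}. The level sets of $m\circ Q$ are concentric spheres, so Theorem~\ref{thm:main} also contains \eqref{eq:concentric}. These two necessary conditions together are not sufficient. Split twelve generic points of a circle into six pairs. Each block is Ramsey and all blocks lie on one circle, but Corollary~\ref{cor:generic} shows that the six pairs cannot be made monochromatic simultaneously.

We deduce that equality holds in \eqref{eq:concentric} whenever the distances in $X$ are algebraic, and that K\v{r}\'i\v{z}'s orbit theorem holds for all finite groups. We also compute the Ramsey degree of generic subsets of a sphere in every dimension.

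The proof treats one block at a time. Given a lift $Q$ and a block $C$, we construct a space $V$, a lift $Q'$ on $V$, and finitely many isometric embeddings $\Phi\colon\R^d\to V$. Under every $r$-coloring of $V$, one of them makes $C$ monochromatic, and all of them satisfy
\[
   Q'\circ\Phi=Q\qquad\text{on the whole of }\R^d.
\]
All images of any other block then lie in a single level set of $Q'$, which permits an induction on the number of blocks.

To make $C$ monochromatic we follow the scheme of \cite{OAI}. It passes from a lattice identity to two products in a free group with equal values and very different scales. It then applies the Hales--Jewett theorem in a group of ultrafilters, using the freedom of scale to offset the unknown number of variable positions, a difficulty familiar from \cite{LRW}. We quote the lattice identity and prove the other steps in the stronger form needed here. The new points are the exact control of $Q$ outside $C$ and the induction that this makes possible.

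\section{Words with equal values}

Call a lift \emph{symmetric} if it has the form $\sum_j c_j\,w_j(x)\otimes w_j(x)$ with $c_j\in\Q$ and $w_j$ affine. Averaging any lift with its image under $s\otimes t\mapsto t\otimes s$ gives a symmetric lift, because
\[
   2(u\otimes u'+u'\otimes u)=(u+u')\otimes(u+u')-(u-u')\otimes(u-u').
\]
The new lift is constant on every set on which the old one was. Throughout this section, $d\ge1$, $Q$ is a symmetric lift on $\R^d$, and $C\subset\R^d$ is a set of $s\ge1$ points on which $Q$ vanishes.

We use the following result. It combines the lemmas ``Finite lattice identity'' and ``Finite rational weights'' of \cite[Sections 3 and 4]{OAI}, with denominators cleared.

\begin{lemma}[Lattice identity \cite{OAI}]\label{lem:lattice}
Let $\Lambda_1,\ldots,\Lambda_s$ be subgroups of $\Z^k$ with rational spans $V_1,\ldots,V_s$. Let $A$ be a symmetric rational $k\times k$ matrix which, as an element of $\Q^k\otimes\Q^k$, maps to zero in each $(\Q^k/V_i)\otimes(\Q^k/V_i)$. Let $J$ be a real $d\times k$ matrix with $JAJ^\T=I$. Then for every $\eta>0$ there are a finitely supported $\nu\colon\Z^k\to\Z$ and a rational $\lambda_0>0$ such that $\nu$ sums to zero on every coset of every $\Lambda_i$, and
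\[
   \sum_z\nu(z)\,zz^\T=\lambda_0A,
   \qquad
   \sum_{z:\,\nu(z)<0}|\nu(z)|\,\|Jz\|^2<\eta\lambda_0.
\]
\end{lemma}

\begin{lemma}[Two lists]\label{lem:lists}
For every $\eta>0$ there are an integer $L\ge1$, affine maps $f,g\colon\R^d\to\R^L$ and a rational $\lambda_0>0$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $a\in C$, the vector $g(a)$ is a coordinate permutation of $f(a)$;
\item $\sum_i f_i(x)\otimes f_i(x)-\sum_i g_i(x)\otimes g_i(x)=\lambda_0Q(x)$ for all $x\in\R^d$;
\item $\sum_i\|\nabla g_i\|^2<\eta\lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=\sum_{j=1}^kc_j\,w_j\otimes w_j$. Let $A$ be the diagonal matrix with entries $c_j$, and let $J$ have columns $\nabla w_j$. Since $Q$ is a lift, $JAJ^\T=I$. For $z\in\Q^k$ put $w_z=\sum_jz_jw_j$, and for $a\in C$ let $\Lambda_a=\{z\in\Z^k:w_z(a)=0\}$, with rational span $V_a$. The map $z\mapsto w_z(a)$ embeds $\Q^k/V_a$ in $\R$. Its tensor square is injective and sends the class of $A$ to $Q(a)=0$. So Lemma~\ref{lem:lattice} applies.

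Let $f$ list each $w_z$ with $\nu(z)>0$ exactly $\nu(z)$ times, and let $g$ list each $w_z$ with $\nu(z)<0$ exactly $|\nu(z)|$ times. The coset condition shows that the lists have the same length and satisfy (i). The other two conclusions of Lemma~\ref{lem:lattice} give (ii) and (iii).
\end{proof}

Let $F$ be the free group with a generator $[t]$ for each real $t\ne0$, and put $[0]=1$. Its lower central series is $F_1=F$, $F_{j+1}=[F_j,F]$. A \emph{word} on $\R^d$ is a finite sequence whose terms are affine functions $\R^d\to\R$ or elements of $F$. Terms of the second kind are \emph{constants}. The \emph{value} $p(x)\in F$ of a word $p$ at $x$ is obtained by replacing each affine term $w$ by $[w(x)]$ and multiplying. The \emph{content} of $p$ is the multiset of its affine terms. Summing over the content, we set
\[
   Q_p(x)=\sum_w w(x)\otimes w(x),
   \qquad
   \en(p)=\sum_w\|\nabla w\|^2,
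\]
and call $\en(p)$ the \emph{energy} of $p$. Both quantities are additive under concatenation.

We first show how to change the value of a word at one point of $C$ without changing its content. For $a\in C$ and $z\in F$, a \emph{switch for $z$ at $a$} is a pair $(p,q)$ of words with the same content such that
\begin{equation}\label{eq:switch}
   p(a)=z\,q(a),\qquad p(b)=q(b)\quad(b\in C\setminus\{a\}).
\end{equation}
Let $|z|_a\in[0,\infty]$ be the infimum of $\en(p)$ over all such pairs.

\begin{lemma}[Switches]\label{lem:switch}
For $a\in C$ and $y,z,z'\in F$,
\[
   |1|_a=0,\qquad
   |z^{-1}|_a=|yzy^{-1}|_a=|z|_a,\qquad
   |zz'|_a\le|z|_a+|z'|_a.
\]
Furthermore, $|z|_a<\infty$ for all $z\in F_s$.
\end{lemma}

\begin{proof}
Two empty words form a switch for $1$. Let $(p,q)$ be a switch for $z$. Then $(q,p)$ is a switch for $z^{-1}$, and prefixing both words by the constant $y$ gives a switch for $yzy^{-1}$. If $(p',q')$ is a switch for $q(a)^{-1}z'q(a)$, then $(pp',qq')$ is a switch for $zz'$. This proves the displayed relations.

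For $S\subset C\setminus\{a\}$, let $N_S$ be the set of $z$ for which a switch exists when the second condition in \eqref{eq:switch} is imposed only for $b\in S$. The same operations show that $N_S$ is a normal subgroup of $F$. Words made of constants show that $N_\varnothing=F$. It now suffices to prove
\begin{equation}\label{eq:commutator}
   [N_S,F]\subset N_{S\cup\{b\}}\qquad(b\in C\setminus(S\cup\{a\})),
\end{equation}
since $s-1$ applications give $F_s\subset N_{C\setminus\{a\}}$.

As $h$ ranges over all words, the pairs $(h(a),h(b))$ form a submonoid of $F\times F$ containing the diagonal. An affine function can take arbitrary values at $a$ and $b$, so this submonoid contains $([t],1)$ and $(1,[t])$. Multiplying them by $([t]^{-1},[t]^{-1})$ shows that it contains their inverses too. Hence it is all of $F\times F$.

Let $(p,q)$ show that $z\in N_S$, and let $y\in F$. Choose a word $h$ with
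\[
   h(a)=q(a)^{-1}y,\qquad h(b)=p(b)^{-1}.
\]
As in Mal'cev's identities for nilpotent semigroups \cite{Mal}, compare $phq$ with $qhp$. These words have the same content and agree on $S$. At $b$ both have value $q(b)$. At $a$ their values are $zy\,q(a)$ and $yz\,q(a)$. Therefore $zyz^{-1}y^{-1}\in N_{S\cup\{b\}}$, which gives \eqref{eq:commutator}.
\end{proof}

Define $\rho(z,z')=\sum_{a\in C}|z{z'}^{-1}|_a$. By Lemma~\ref{lem:switch}, this is a bi-invariant pseudometric on $F$ with values in $[0,\infty]$, and it is finite on each coset of $F_s$. In particular,
\begin{equation}\label{eq:product}
   \rho(z_1\cdots z_k,\,z_1'\cdots z_k')\le\sum_{i=1}^k\rho(z_i,z_i').
\end{equation}

A \emph{template} is a word $P$ on $\R^L$ whose content consists of the $L$ coordinate functions, each with the same multiplicity $\mult(P)\ge1$. The symmetric group $S_L$ acts on $\R^L$ by permuting coordinates. For $\pi\in S_L$, the map $y\mapsto P(\pi y)$ is given by a template of the same multiplicity. The following lemma supplies templates that are almost invariant under this action. Its second step uses the cyclic shift idea of K\v{r}\'i\v{z} \cite{Kriz}.

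\begin{lemma}[Almost symmetric templates]\label{lem:template}
For every finite $S_L$-invariant set $Y\subset\R^L$ and every $\delta>0$ there is a template $P$ such that
\[
   \rho\bigl(P(y),P(\pi y)\bigr)<\delta\mult(P)
   \qquad(y\in Y,\ \pi\in S_L).
\]
\end{lemma}

\begin{proof}
Let $\calO$ be the set of ordered pairs of points of $Y$ that lie in the same orbit, and put
\[
   \Delta(P)=\sum_{(y,y')\in\calO}\rho\bigl(P(y),P(y')\bigr).
\]
We show that $\Delta(P)/\mult(P)$ can be made arbitrarily small.

First we make it finite. Start with any template $P_1$, and define
\[
   P_{j+1}(y)=\prod_{\pi\in S_L}P_j(\pi y),
\]
with the factors in a fixed order. We claim that $P_j$ is constant modulo $F_j$ on each orbit. This is trivial for $j=1$. If it holds for $j$, then the factors of $P_{j+1}(y)$ are congruent modulo $F_j$, so they commute modulo $F_{j+1}$. Replacing $y$ by another point of its orbit only permutes these factors. This proves the claim, and hence $\Delta(P_s)<\infty$.

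Next suppose that $0<\Delta(P)<\infty$. Choose $(y_0,\pi y_0)\in\calO$ contributing at least $\Delta(P)/|\calO|$ to the sum. Put $M=L!$, so that $\pi^M=1$, and define
\[
   P'(y)=\prod_{i=0}^{M-1}\bigl(P(\pi^iy)\,P(y_0)^{-1}\bigr),
\]
where $P(y_0)^{-1}$ is a constant. This is a template of multiplicity $M\mult(P)$. By \eqref{eq:product},
\begin{equation}\label{eq:shift}
   \rho\bigl(P'(y),P'(y')\bigr)\le\sum_{i=0}^{M-1}\rho\bigl(P(\pi^iy),P(\pi^iy')\bigr).
\end{equation}
The right sides of \eqref{eq:shift} add up to $M\Delta(P)$ over $\calO$.

The first factor of $P'(y_0)$ and the last factor of $P'(\pi y_0)$ equal $1$, and the remaining factors agree in order. So for the pair $(y_0,\pi y_0)$ the left side of \eqref{eq:shift} is zero, while the right side is at least $\Delta(P)/|\calO|$. Consequently
\[
   \frac{\Delta(P')}{\mult(P')}\le\Bigl(1-\frac1{M|\calO|}\Bigr)\frac{\Delta(P)}{\mult(P)}.
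\]
Iterating this step from $P_s$ completes the proof.
\end{proof}

\begin{lemma}[Equal values]\label{lem:equal}
For every $\varepsilon>0$ there are words $p,q$ on $\R^d$ and a rational $\lambda>0$ such that
\[
   p(a)=q(a)\quad(a\in C),\qquad
   Q_p-Q_q=\lambda Q\quad\text{on }\R^d,\qquad
   \en(q)<\varepsilon\lambda.
\]
\end{lemma}

\begin{proof}
Take $f,g,\lambda_0$ from Lemma~\ref{lem:lists} with $\eta=\varepsilon/2$. Apply Lemma~\ref{lem:template} to the union of the orbits of the points $f(a)$, $a\in C$, with $\delta=\varepsilon\lambda_0/(2s)$. Let $P$ be the resulting template, and put $\lambda=\lambda_0\mult(P)$. Substituting $f$ and $g$ for the coordinates in $P$ gives words $p$ and $q$ with
\[
   Q_p-Q_q=\lambda Q,\qquad
   \en(q)<\frac{\varepsilon\lambda}2,\qquad
   |p(a)q(a)^{-1}|_a<\frac{\varepsilon\lambda}{2s}\quad(a\in C).
\]

Now treat the points $a\in C$ in turn. The element $z=p(a)^{-1}q(a)$ is conjugate to the inverse of $p(a)q(a)^{-1}$. It therefore has a switch $(p',q')$ at $a$ of energy less than $\varepsilon\lambda/(2s)$. Replace $(p,q)$ by $(pp',qq')$. The new words agree at $a$, and $p(b)q(b)^{-1}$ is unchanged for $b\in C\setminus\{a\}$. Since $p'$ and $q'$ have the same content, $Q_p-Q_q$ is unchanged as well. The $s$ steps add less than $\varepsilon\lambda/2$ to the energy of $q$.
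\end{proof}

\section{Witnesses that preserve a lift}

Let $U$ be a set and let $\Sigma$ be the semigroup of non-empty finite strings over $U$. Concatenation extends to an associative product on the set $\beta\Sigma$ of ultrafilters on $\Sigma$, by the rule
\[
   A\in\xi\xi'\iff\{\sigma\in\Sigma:\sigma^{-1}A\in\xi'\}\in\xi,
   \qquad\text{where }\sigma^{-1}A=\{\tau\in\Sigma:\sigma\tau\in A\}.
\]
Strings are identified with principal ultrafilters. We need one standard fact: there is an idempotent $e\in\beta\Sigma$ such that $\Gamma=e(\beta\Sigma)e$ is a group with identity $e$. Any minimal idempotent has this property; see \cite[Chapters 1, 2 and 4]{HS}.

An \emph{expression} is a non-empty finite sequence whose terms are maps $\R^d\to U$ or ultrafilters. Its \emph{value} at $x\in\R^d$ is the element of $\beta\Sigma$ obtained by evaluating the maps at $x$ and multiplying.

\begin{lemma}[Realization]\label{lem:realize}
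Let $C\subset\R^d$ be finite and let $E$ be an expression. Suppose that a set $A_a\in E(a)$ is given for each $a\in C$. Then each ultrafilter term of $E$ can be replaced by a string, independent of $a$, so that for every $a\in C$ the resulting string at $a$ belongs to $A_a$.
\end{lemma}

\begin{proof}
We use induction on the number of terms. For a single map there is nothing to prove, and for a single ultrafilter we take any string in $\bigcap_aA_a$. Otherwise let $E'$ be $E$ without its first term.

If the first term is a map $\varphi$, then $\varphi(a)^{-1}A_a\in E'(a)$ for each $a$. If it is an ultrafilter $\xi$, then the finitely many sets $\{\sigma:\sigma^{-1}A_a\in E'(a)\}$ belong to $\xi$, and we replace $\xi$ by a string $\sigma$ lying in all of them. We then apply the induction hypothesis to $E'$, with the sets $\varphi(a)^{-1}A_a$ in the first case and $\sigma^{-1}A_a$ in the second.
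\end{proof}

We can now construct the witnesses described in the introduction.

\begin{lemma}[Lift-preserving witness]\label{lem:witness}
Let $Q$ be a symmetric lift on $\R^d$ that is constant on a finite non-empty set $C$, and let $r\ge1$. Then there are a finite-dimensional Euclidean space $V$, a lift $Q'$ on $V$, and a finite family $\calF$ of isometric embeddings $\R^d\to V$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q'\circ\Phi=Q$ for every $\Phi\in\calF$;
\item for every $r$-coloring of $V$ there is a $\Phi\in\calF$ with $\Phi(C)$ monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Subtracting from $Q$ its value on $C$ gives another symmetric lift, and this value can be added to $Q'$ at the end. So assume that $Q$ vanishes on $C$.

By the Hales--Jewett theorem \cite{HJ}, choose $n$ so that every $r$-coloring of $C^n$ has a monochromatic combinatorial line. Take $p,q,\lambda$ from Lemma~\ref{lem:equal} with $\varepsilon=1/n$, and put $\mu=\lambda/n$.

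\medskip\noindent\emph{Step 1: completing both words to multiples of $Q$.}
The matrix $G=\sum_w\nabla w\,\nabla w^\T$, summed over the content of $q$, is positive semidefinite with trace $\en(q)<\mu$. Hence $\mu I-G$ has a positive definite square root $Z$. On $U=\R\oplus\R^d$ define
\[
   \theta(t,z)=t\otimes t+(\mu Q-Q_q)(Z^{-1}z)-(\mu Q-Q_q)(0).
\]
The quadratic part of $m\circ\theta$ is $t^2+\|z\|^2$, so $\theta$ is a lift on $U$. It satisfies
\begin{equation}\label{eq:theta}
   \theta(t,0)=t\otimes t,\qquad
   \theta(0,Zx)=\mu Q(x)-Q_q(x)+\text{const}.
\end{equation}

We use $U$ as the alphabet of $\Sigma$ and consider expressions in which all maps are affine. Such an expression has \emph{weight} $c\in\Q$ if the sum of $\theta\circ\varphi$ over its maps $\varphi$ differs from $cQ$ by a constant. Weights add under concatenation, and an ultrafilter term has weight zero.

Let $\xi_0$ be the inverse of $e\,(0,0)\,e$ in $\Gamma$. There is a homomorphism $\iota\colon F\to\Gamma$ with $\iota([t])=e\,(t,0)\,e\,\xi_0$ for all real $t$, including $t=0$. Turn the word $p$ into an expression $E_p$ as follows.
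\begin{itemize}
\item Replace each constant $z$ by $\iota(z)$.
\item Replace each affine term $w$ by the three terms $e$, $x\mapsto(w(x),0)$, $e\xi_0$.
\item Append the three terms $e$, $x\mapsto(0,Zx)$, $e$.
\end{itemize}
Define $E_q$ in the same way. For $a\in C$, both expressions have the value
\[
   \omega(a)=\iota(p(a))\,e\,(0,Za)\,e\in\Gamma.
\]
By \eqref{eq:theta} and the identity $Q_p-Q_q=\lambda Q$, the weight of $E_q$ is $\mu$, and the weight of $E_p$ is $\lambda+\mu=(n+1)\mu$.

Put $K=n\cdot n!$ and $c=nK\mu$. For $1\le t\le n$, the number $j_t=n!\,(n-t)/t$ is an integer in $[0,K]$. Let $E^{(t)}$ be a concatenation of $j_t$ copies of $E_p$ and $K-j_t$ copies of $E_q$. Its value at $a\in C$ is $\omega(a)^K$, independently of $t$, and its weight is
\[
   (K+nj_t)\mu=\frac ct.
\]

\medskip\noindent\emph{Step 2: a monochromatic image of weight $c$.}
Let $V_\infty$ be the inner product space of finitely supported sequences in $U$, and put $\Theta(u_1,u_2,\ldots)=\sum_i\theta(u_i)$. This sum is finite because $\theta(0,0)=0$. For $\kappa\in\B$, let $\calF_\kappa$ be the family of affine maps $\Phi\colon\R^d\to V_\infty$ with
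\begin{equation}\label{eq:kappa}
   \Theta\circ\Phi=cQ+\kappa.
\end{equation}

Consider an $r$-coloring of $V_\infty$. Color strings by padding them with zeros, and give an ultrafilter the color of the unique color class that belongs to it. Color $(b_1,\ldots,b_n)\in C^n$ by the color of $\omega(b_1)^K\cdots\omega(b_n)^K$. Choose a monochromatic line, and let $t$ be its number of variable positions.

Form an expression by writing $E^{(t)}$ at each variable position, and the single ultrafilter $\omega(b)^K$ at each fixed position with letter $b$. This expression has weight $t\cdot c/t=c$. Its values at the points of $C$ all contain one color class. Lemma~\ref{lem:realize} turns it into an affine map $\Phi\colon\R^d\to V_\infty$ with $\Phi(C)$ monochromatic. The substituted strings contribute only a constant to $\Theta\circ\Phi$, so $\Phi\in\calF_\kappa$ for some $\kappa$.

\medskip\noindent\emph{Step 3: fixing the constant.}
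For $\Phi\in\calF_\kappa$ we have $\Phi(C)\subset\Theta^{-1}(\kappa)$, and these level sets are disjoint. Suppose that for each $\kappa$ some $r$-coloring left all $\Phi(C)$ with $\Phi\in\calF_\kappa$ non-monochromatic. Using that coloring on $\Theta^{-1}(\kappa)$, for all $\kappa$ at once, would contradict Step~2. So there is one $\kappa$ such that every $r$-coloring makes $\Phi(C)$ monochromatic for some $\Phi\in\calF_\kappa$. By compactness of the space of $r$-colorings, a finite subfamily of $\calF_\kappa$ has the same property. Its maps take values in $V=U^N$ for some $N$.

Applying $m$ to \eqref{eq:kappa} shows that these maps multiply squared distances by $c$. Let $\calF$ consist of the rescaled maps $c^{-1/2}\Phi$, and put
\[
   Q'(y)=c^{-1}\bigl(\Theta(c^{1/2}y)-\kappa\bigr)\qquad(y\in V),
\]
recalling that $c$ is rational. Then $Q'$ is a lift, and (i) and (ii) hold.
\end{proof}

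\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} We prove the following statement by induction on $j$, simultaneously for all dimensions $d$.
\begin{quote}
Let $Q$ be a lift on $\R^d$ that is constant on each of the finite non-empty sets $C_1,\ldots,C_j$, and let $r\ge1$. Then there is an $n$ such that every $r$-coloring of $\R^n$ admits an isometric embedding $\R^d\to\R^n$ under which each $C_i$ is monochromatic.
\end{quote}
For $j=0$ take $n=d$. Let $j\ge1$. We may assume that $Q$ is symmetric. Apply Lemma~\ref{lem:witness} to $C_j$ to obtain $V$, $Q'$ and $\calF$, and put
\[
   C_i'=\bigcup_{\Phi\in\calF}\Phi(C_i)\qquad(1\le i<j).
\]
These $j-1$ sets are finite, and $Q'$ is constant on each of them by (i). Let $n$ be the dimension that the induction hypothesis gives for them.

Given an $r$-coloring of $\R^n$, choose an isometric embedding $\Psi\colon V\to\R^n$ under which each $C_i'$ is monochromatic. Pull the coloring back to $V$. By (ii) there is a $\Phi\in\calF$ with $\Psi(\Phi(C_j))$ monochromatic. For $i<j$, the set $\Psi(\Phi(C_i))$ lies in $\Psi(C_i')$ and is monochromatic too. So $\Psi\circ\Phi$ is the required embedding.

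\medskip\noindent\emph{Necessity.} We adapt the separation argument of \cite{OAI}, whose final coloring goes back to \cite{EGMRSS}. Suppose that no lift is constant on each block of $\calP$. Let $\calE$ be the set of ordered pairs of distinct points in a common block. It is non-empty, since $\sum_ix_i\otimes x_i$ is a lift. Let $W$ be the space of affine functions on $\R^d$. Consider the $\Q$-linear map from $W\otimes_\Q W$ to $\B^{\calE}\oplus\R^{d\times d}$ given by
\[
   u\otimes u'\longmapsto
   \Bigl(\bigl(u(a)\otimes u'(a)-u(b)\otimes u'(b)\bigr)_{(a,b)\in\calE},\
   \tfrac12\bigl(\nabla u\,\nabla {u'}^\T+\nabla u'\,\nabla u^\T\bigr)\Bigr).
\]
Our assumption says that $(0,I)$ is not in its image. Choose a $\Q$-linear functional that vanishes on the image and equals $1$ at $(0,I)$. Let $\psi_{ab}\colon\B\to\Q$ be its components on $\B^{\calE}$, and for $y\in\R^n$ put
\[
   H_{ab}(y)=\sum_{i=1}^n\psi_{ab}(y_i\otimes y_i).
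\]
The coordinate functions $w_1,\ldots,w_n$ of an isometric embedding $\Phi\colon\R^d\to\R^n$ satisfy $\sum_i\nabla w_i\nabla w_i^\T=I$. Applying the functional to the image of $\sum_iw_i\otimes w_i$ gives
\begin{equation}\label{eq:odd}
   \sum_{(a,b)\in\calE}\bigl(H_{ab}(\Phi(a))-H_{ab}(\Phi(b))\bigr)=-1.
\end{equation}

Divide $[0,2)$ into half-open intervals of length $1/|\calE|$. Color $y$ by recording, for each $(a,b)\in\calE$, the interval that contains $H_{ab}(y)$ modulo $2$. The number of colors does not depend on $n$. If each block were monochromatic under $\Phi$, the left side of \eqref{eq:odd} would be at distance less than $1$ from an even integer. This is impossible, so $X$ is not $\calP$-Ramsey.

\medskip\noindent\emph{The degree.} A lift with $\ell$ values on $X$ gives $\rd(X)\le\ell$ by the first part. Conversely, suppose that every lift takes more than $\ell$ values on $X$. Take the product of the colorings just constructed, over all partitions of $X$ into at most $\ell$ blocks. It uses a bounded number of colors, and in every dimension it gives more than $\ell$ colors to every copy of $X$. Hence $\rd(X)>\ell$.
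\end{proof}

\section{Consequences and the concentric bound}

In the constructions below we use the fact that the functions $\sum_ju_j\otimes u_j'$, with $u_j,u_j'$ affine, form a module over $\B$.

\begin{corollary}\label{cor:algebraic}
If all ratios of non-zero distances in $X$ are algebraic, then $\rd(X)=\cs(X)$.
\end{corollary}

\begin{proof}
Both numbers are invariant under similarities, so we may assume that $X\subset K^d$ for a real number field $K$. Partition $X$ by $\cs(X)$ concentric spheres. The equations $\|a-o\|^2=\|b-o\|^2$, for $a,b$ in a common block, are linear in $o$ over $K$. They have a real solution, and hence a solution $o\in K^d$.

Since $K/\Q$ is finite and separable, $K\otimes_\Q K$ is a product of fields, and $m$ is the projection onto one factor. The idempotent $\epsilon$ of that factor satisfies $m(\epsilon)=1$ and $\epsilon(t\otimes1)=\epsilon(1\otimes t)$ for all $t\in K$. Thus
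\[
   Q(x)=\epsilon\sum_{i=1}^d(x_i-o_i)\otimes(x_i-o_i)
\]
is a lift, and $Q(a)=\epsilon(\|a-o\|^2\otimes1)$ for $a\in X$. Theorem~\ref{thm:main} gives $\rd(X)\le\cs(X)$, and \eqref{eq:concentric} gives equality.
\end{proof}

\begin{corollary}\label{cor:orbits}
Let $G$ be any finite group of isometries of $\R^d$ that preserves $X$, and let $\calP$ be the partition of $X$ into $G$-orbits. Then $X$ is $\calP$-Ramsey.
\end{corollary}

\begin{proof}
The function $Q(x)=|G|^{-1}\sum_{g\in G}\sum_{i=1}^d(gx)_i\otimes(gx)_i$ is a $G$-invariant lift.
\end{proof}

Without algebraicity, \eqref{eq:concentric} can be very far from equality. Call a finite subset of the unit sphere of $\R^d$ \emph{generic} if the stereographic coordinates of its points are algebraically independent over $\Q$. Such a set has $\cs(X)=1$. For the lower bound below we use P\'alv\"olgyi's derivation method and the dimension count from the appendix of \cite{Pal}.

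\begin{corollary}\label{cor:generic}
Let $X$ be a generic set of $n$ points on the unit sphere of $\R^d$. Then
\[
   \rd(X)=
   \begin{cases}
      \max\{1,\ n-5\},&d=2,\\[2pt]
      \max\{1,\ n+1-d(d+3)/2\},&d\ge3.
   \end{cases}
\]
\end{corollary}

\begin{proof}
The restrictions to the sphere of the polynomials of degree at most two form a space of dimension $k=d(d+3)/2$. By genericity, the evaluations at any $k$ or fewer points of $X$ are linearly independent on this space.

\medskip\noindent\emph{Upper bound.} A spherical set whose points give independent evaluations on quadratic polynomials is Ramsey \cite[Section 1.2]{OAI}. So any $\min\{k,n\}$ points of $X$ can be made monochromatic, which gives the bound for $d\ge3$.

For $d=2$ it suffices to find a lift that vanishes at six given points of the circle. The affine functions $u_0=(1+x_1)/2$, $u_1=x_2/2$ and $u_2=(1-x_1)/2$ satisfy $u_i=t^i/(1+t^2)$ at the point with stereographic parameter $t$. For distinct parameters $t_1,t_2,t_3$, let $R(\alpha,\beta)\in\B[\alpha,\beta]$ be the determinant with rows
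\[
   (1,\alpha,\beta,\alpha\beta),\qquad
   (1,\ t_i\otimes1,\ 1\otimes t_i,\ t_i\otimes t_i)\quad(i=1,2,3).
\]
It vanishes at each $(t_i\otimes1,1\otimes t_i)$. Applying $m$ to its coefficients gives $\pm(\alpha-\beta)$ times a non-zero Vandermonde determinant. Split the six points into two triples, and write the product of their determinants as $\sum_{i,j=0}^2b_{ij}\alpha^i\beta^j$. Then $Q_0=\sum_{i,j}b_{ij}(u_i\otimes u_j)$ vanishes at all six points, and
\[
   m\circ Q_0=c\,(2u_0u_2-2u_1^2)=\frac c2\,(1-\|x\|^2)
\]
for some real $c\ne0$. Hence $((-2/c)\otimes1)Q_0$ is the required lift.

\medskip\noindent\emph{Lower bound.} Suppose that a lift $Q=\sum_ju_j\otimes u_j'$ takes $\ell$ values on $X$, where $n-\ell\ge6$ if $d=2$ and $n-\ell\ge k$ if $d\ge3$. The real weights $(\lambda_a)_{a\in X}$ that sum to zero on each level set of $Q$ form a space of dimension $n-\ell$. Requiring them to annihilate all polynomials of degree at most two imposes at most $k-1$ further conditions. So there is a non-zero solution, and its support $S$ has at least $k+1$ points. For $d=2$ the solution space has dimension at least two, while the solutions supported on six given points form a space of dimension at most one. In that case we can therefore take $|S|\ge7$. For every $d\ge2$ we obtain
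\[
   |S|(d-1)>d(d+1).
\]

Consider families of tangent vectors $v_a\perp a$, $a\in S$. They form a space of dimension $|S|(d-1)$, on which the quadratic form $\sum_a\lambda_a\|v_a\|^2$ is non-degenerate. Impose the $d(d+1)/2$ linear conditions
\[
   \sum_a\lambda_av_a=0,\qquad
   M:=\sum_a\lambda_av_aa^\T\ \text{is symmetric}.
\]
The solutions form a subspace of more than half the total dimension. Hence one of them has $\sum_a\lambda_a\|v_a\|^2\ne0$.

A derivation $D\colon\R\to\R$ can be prescribed freely on algebraically independent numbers. The stereographic parametrization is a rational map over $\Q$ whose differential maps onto the tangent space. So there is a derivation with $Da=v_a$ for all $a\in S$, where $D$ acts entrywise. For an affine function $u$, let $u^D$ be obtained by applying $D$ to its coefficients. Then
\[
   D(u(a))=u^D(a)+\nabla u\cdot v_a\qquad(a\in S).
\]
Define a $\Q$-linear map $\partial\colon\B\to\R$ by $\partial(s\otimes t)=Ds\,Dt$, and put $G=\sum_j\nabla u_j\,\nabla {u_j'}^\T$. When we expand $\sum_a\lambda_a\,\partial Q(a)$, the weights annihilate the products $u_j^D\,{u_j'}^D$. The conditions on the $v_a$ reduce the remaining terms to
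\[
   \sum_a\lambda_a\,\partial Q(a)=\tr(M\,DG)+\sum_a\lambda_a\,v_a^\T Gv_a.
\]
The symmetric part of $G$ is $I$. Thus $DG$ is skew-symmetric, the trace vanishes, and the right side equals $\sum_a\lambda_a\|v_a\|^2\ne0$. The left side is zero, because the weights sum to zero on each level set of $Q$. So no such lift exists, and Theorem~\ref{thm:main} gives the lower bound.
\end{proof}

\begin{remark}[Dimension]
Lemma~\ref{lem:witness} relies on ultrafilters and compactness, so our proof gives no explicit bound on the dimension needed for $r$ colors. Each step of the induction also replaces the remaining blocks by much larger sets. We leave open how fast this dimension must grow with the number of blocks.
\end{remark}

\end{document}
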